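# A short proof of the branching law from SO(2,n) to SO(1,n) for scalar holomorphic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Seppänen's decomposition of the scalar holomorphic representations of $SO_0(2,n)$ under $SO_0(1,n)$. It covers the whole Wallach set and yields the Plancherel measure, the unitary Fourier–Helgason transform, its inverse, and the realisation of the discrete part. The measure is derived from Euler's beta integral, Fourier inversion on the line, and one residue.

## 1. Introduction

Let $\pi_\nu$ be the analytic continuation of the scalar holomorphic discrete series of $SO_0(2,n)$, $n\ge3$. Seppänen [S] decomposed its restriction to $H=SO_0(1,n)$ for every $\nu$ in the Wallach set. The range $\nu>n-1$ is due to Zhang [Z].

**Known proofs.** Seppänen expands the spherical functions using the Faraut–Korányi norm formula and the hypergeometric transformations of Euler and Thomae. He recognises the continuous dual Hahn polynomials and takes the measure from Wilson's orthogonality theorem [W]. An enveloping algebra argument then gives isometry, and a $C^*$-algebraic decomposition theorem gives surjectivity.

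The shortest earlier route I know is the one used for related Berezin kernels by van Dijk and Hille [DH] and by Neretin [N1]. One computes the spherical transform of the kernel for large $\nu$, applies the spherical inversion theorem of Weyl and Harish-Chandra, and continues in $\nu$. The direct integral comes from abstract disintegration theory. For the present kernel the required transform is [N2, Lemma 4.1] with $(b,c)=(\frac{n-1}2,\frac12)$. The same spectrum appears in de Sitter field theory [HPV, §3.4.3], [PVS, §5.4].

Both routes obtain the measure by quoting a spectral theorem.

**What is new.** We derive the measure directly, by the one-page computation in Section 4. The decomposition then follows by comparing two Gram matrices. The proof uses no spherical inversion theorem, hypergeometric identity, orthogonality theorem, norm formula or disintegration theory. The complementary series and the minimal representation, which have separate proofs in [S], come out of the same argument.

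The theorem itself is Seppänen's, with one strengthening: inversion is proved for every vector at every point of the complex domain.

Several ingredients are classical. Describing a representation by the Gram matrix of an orbit is standard [N1, §1]. Formula (12) is a known integral for Legendre functions [DLMF, §14.12], which we reprove. For the reduction of index transforms to the Fourier transform, see [K]. Discrete spectrum arises from residues in [DH, N1].

## 2. Statement

Put $\rho=\frac{n-1}2\ge1$ and $a=\nu-\rho$. Write $z\cdot w=\sum z_jw_j$. Inner products are linear in the first variable.

**The representation.** Let
$$h(z,w)=1-2z\cdot\bar w+(z\cdot z)\overline{(w\cdot w)},\qquad \mathscr D=\{z\in\mathbb C^n:|z|<1,\ h(z,z)>0\}.$$
We take from [FK] only the standard facts needed to state the problem:

- The Lie ball $\mathscr D$ is the open unit ball of a complex norm, and $h$ has no zeros on $\mathscr D\times\mathscr D$.
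- The kernel $h^{-\nu}$ is positive definite exactly when $\nu=0$ or $\nu\ge\frac{n-2}2$. It defines a Hilbert space $\mathscr H_\nu$ of holomorphic functions, with $f(w)=\langle f,K_w\rangle$ for $K_w=h(\cdot,w)^{-\nu}$.
- For $\nu>\frac{n-2}2$, this space is the orthogonal sum of the spaces of homogeneous polynomials.

The space $\mathscr H_0$ is the trivial representation. From now on $\nu\ge\frac{n-2}2$, that is, $a\ge-\frac12$.

Let $X=\mathscr D\cap\mathbb R^n$ be the real unit ball, and let $B=S^{n-1}$ carry its invariant probability measure $db$. The group $H$ acts on $X\cup B$ by Möbius transformations. It is transitive on $X$, and $L=SO(n)$ is the stabiliser of $0$. Let $j_g$ be the conformal factor of $g$, the positive $n$-th root of its Jacobian. The unitary action of $H$ on $\mathscr H_\nu$ is determined by
$$\pi_\nu(g)f(x)=j_{g^{-1}}(x)^\nu f(g^{-1}x),\qquad x\in X.$$

**The measure.** Let $\Lambda$ consist of the points $s=\rho-i\lambda$ with $\lambda>0$, together with $s_0=\rho-a=2\rho-\nu$ if $a<0$. Let $\mu$ be $W(\lambda)\,d\lambda$ on the half-line, plus a mass $m$ at $s_0$ if $a<0$, where
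$$W(\lambda)=\frac{2\lambda\sinh(\pi\lambda)\,|\Gamma(\rho+i\lambda)\Gamma(a+i\lambda)|^2}{\pi\,\Gamma(\frac n2)\Gamma(\nu)\Gamma(a+\frac12)},\qquad m=\frac{\Gamma(\rho-a)\Gamma(\frac12-a)}{\Gamma(\frac n2)\Gamma(-2a)}.\tag{1}$$
For $a=-\frac12$ this means $W=0$ and $m=1$. Stirling's formula gives $W(\lambda)=O(\lambda^{2\nu-1}e^{-\pi\lambda})$ as $\lambda\to\infty$, so
$$e^{\theta|s|}\in L^2(\mu)\quad\text{for every }\theta<\pi/2.\tag{2}$$

**The fibres.** For $s\in\mathbb C$, let $H$ act on $C(B)$ by
$$\tau_s(g)F(b)=j_{g^{-1}}(b)^sF(g^{-1}b).$$
For $\operatorname{Re}s=\rho$, let $V_s=L^2(B)$, with inner product $\langle\cdot,\cdot\rangle_s$. This is the principal series.

For $a<0$, let $\mathscr C$ be the completion of $C(B)$ for
$$\langle F,G\rangle_{\mathscr C}=\int_B\int_B F(b)\overline{G(c)}\,|b-c|^{-2\nu}\,db\,dc.$$
Let $V_{s_0}$ be $\mathscr C$ with the rescaled product $\langle\cdot,\cdot\rangle_{s_0}=m\langle\cdot,\cdot\rangle_{\mathscr C}$. This is a complementary series representation. Put
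$$\mathscr L=\int_\Lambda^\oplus V_s\,d\mu(s),\qquad \tau=\int_\Lambda^\oplus\tau_s\,d\mu(s).$$
Thus $\mathscr L$ is an $L^2$-space on $(0,\infty)\times B$, with one extra summand when $a<0$.

**The transform.** For $z\in\mathscr D$ and $b\in B$ put
$$P_z(b)=\frac{1-z\cdot z}{h(z,b)},\qquad E_s(z,b)=(1-z\cdot z)^{-\nu}P_z(b)^s.$$
Lemma 2 shows that $E_s$ is holomorphic in $z$. For $a>-\frac12$, the Fourier–Helgason transform of a polynomial $f$ is the finite sum
$$\hat f(s,b)=\sum_d\big\langle f,E_{\bar s}^{(d)}(\cdot,b)\big\rangle,$$
where $E^{(d)}$ denotes the homogeneous Taylor component of degree $d$.

**Theorem.** *Let $n\ge3$ and $\nu\ge\frac{n-2}2$.*

**(a) Branching law.** *The representations $(\tau_s,V_s)$, $s\in\Lambda$, are unitary, irreducible and pairwise inequivalent. There is a unitary operator $U$ from $\mathscr H_\nu$ onto $\mathscr L$ with $U\pi_\nu(g)=\tau(g)U$ for all $g\in H$.*

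**(b) Plancherel formula.** *If $\nu>\frac{n-2}2$, then $Uf=\hat f$ for every polynomial $f$. In particular $\|f\|^2=\int_\Lambda\|\hat f(s,\cdot)\|_s^2\,d\mu(s)$.*

**(c) Discrete part.** *If $\nu<\rho$, then*
$$TF(z)=\int_BF(b)\,h(z,b)^{-\nu}\,db$$
*extends to a unitary intertwiner from $\mathscr C$ onto $U^{-1}V_{s_0}$. For $\nu=\frac{n-2}2$ its range is all of $\mathscr H_\nu$.*

**(d) Inversion.** *For every $f\in\mathscr H_\nu$ and $z\in\mathscr D$,*
$$f(z)=\int_\Lambda\int_B Uf(s,b)\,E_{2\rho-s}(z,b)\,db\,d\mu(s).$$
*The continuous part converges absolutely. At $s_0$ the inner integral is the operator $T$, extended as in (c).*

**(e) Orthogonal polynomials.** *Let $\nu>\frac{n-2}2$ and $e_k=(z\cdot z)^k/\|(z\cdot z)^k\|$. Then*
$$\int_BE_s(z,b)\,db=\sum_{k\ge0}p_k(s)e_k(z),$$
*where $p_k$ is a real polynomial of degree $k$ in $(s-\rho)^2$. The $p_k$ form an orthonormal basis of $L^2(\mu)$.*

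Parts (a) and (b) are the main theorem of [S], its Theorem 19. The other parts are its Theorems 12 and 20–22. Section 6 matches the conventions.

## 3. Preliminaries

Besides the standard formulas for the gamma function, we use Euler's beta integral, mostly in the form
$$\int_0^\infty\frac{u^{p-1}\,du}{(u+A)^{p+q}}=\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)}A^{-q}\qquad(A>0,\ \operatorname{Re}p>0,\ \operatorname{Re}q>0).\tag{3}$$

Möbius transformations of the ball satisfy, for $x,y\in X\cup B$,
$$|gx-gy|^2=j_g(x)j_g(y)|x-y|^2,\qquad 1-|gx|^2=j_g(x)(1-|x|^2),\qquad d(gb)=j_g(b)^{2\rho}db.\tag{4}$$
Since $h(x,y)=|x-y|^2+(1-|x|^2)(1-|y|^2)$, we have $h(gx,gy)=j_g(x)j_g(y)h(x,y)$. For $x\in X$ put $k_x=(1-|x|^2)^\nu K_x$. Substitution gives
$$\pi_\nu(g)k_x=k_{gx},\qquad \tau_s(g)P_x^s=P_{gx}^s,\qquad \int_B\tau_s(g)F\cdot\tau_{2\rho-s}(g)G\,db=\int_BFG\,db.\tag{5}$$

If $x=\tanh(r/2)\,\omega$ with $\omega\in B$, then
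$$1/P_x(b)=\cosh r-\sinh r\ \omega\cdot b.\tag{6}$$
Taking $s=2\rho$ and $F=G=1=P_0$ in (5) gives $\int_BP_x^{2\rho}\,db=1$. By (6) and homogeneity,
$$\int_B(A-v\cdot b)^{-2\rho}\,db=(A^2-|v|^2)^{-\rho}\qquad(A>|v|).\tag{7}$$

In the upper half-space model with $b$ at infinity, $P_x(b)$ is a constant multiple of the height $y$. There the hyperbolic Laplacian is $\Delta=y^2\sum\partial_j^2-(n-2)y\,\partial_y$. Hence
$$(\Delta_x+\rho^2)P_x^s=(s-\rho)^2P_x^s.\tag{8}$$

**Lemma 1.** *For $s\in\Lambda$, the form $\langle\cdot,\cdot\rangle_s$ is a $\tau_s$-invariant inner product on $C(B)$, and $\|F\|_s\le\|F\|_\infty$. The vectors $P_x^s$, $x\in X$, span a dense subspace of $V_s$, and*
$$\langle F,P_x^s\rangle_s=\int_BF\,P_x^{2\rho-s}\,db\qquad(F\in C(B)).\tag{9}$$

*Proof.* By (6), the $P_x^s$ are nonzero multiples of the functions $(1-v\cdot b)^{-s}$, $|v|<1$. The $v$-derivatives of these functions at $0$ are $s(s+1)\cdots(s+|\alpha|-1)\,b^\alpha$. So the $P_x^s$ span a dense subspace of $C(B)$ whenever $\operatorname{Re}s>0$.

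If $\operatorname{Re}s=\rho$, then $\bar s=2\rho-s$ and the remaining claims follow from (5).

Let $s=s_0$. The defining integral converges because $2\nu<n-1$, and it is invariant by (4). As $t\uparrow1$, the positive definite kernels $h(tb,tc)^{-\nu}$ tend to $|b-c|^{-2\nu}$, and they are bounded by $t^{-2\nu}|b-c|^{-2\nu}$. So the form is positive semidefinite.

For fixed $b$, the variable $u=|b-c|^2/4$ has density $\Gamma(2\rho)\Gamma(\rho)^{-2}(u(1-u))^{\rho-1}$ on $(0,1)$. The beta integral and the duplication formula give
$$\int_B|b-c|^{-2\nu}\,dc=4^{-\nu}\frac{\Gamma(2\rho)\Gamma(-a)}{\Gamma(\rho)\Gamma(\rho-a)}=\frac1m.$$
This proves the norm bound and (9) at $x=0$. Both sides of (9) are unchanged under $(F,x)\mapsto(\tau_s(g)F,gx)$, so (9) holds for all $x$. Finally, by (9) a null vector annihilates every $P_x^\nu$, and is therefore zero. ∎

**Lemma 2.** *We have $|z\cdot z|<1$ and $\operatorname{Re}P_z(b)>0$ on $\mathscr D\times B$. Thus $E_s$, defined with principal powers, is holomorphic in $z$. For each compact subset of $\mathscr D$ there is $\theta<\pi/2$ such that $E_{\rho+i\lambda}(z,b)=O(e^{\theta|\lambda|})$ for real $\lambda$, uniformly for $z$ in that subset and $b\in B$.*

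*Proof.* Factor the polynomial $h(tz,b)=(1-\alpha t)(1-\beta t)$. Choose $0<\kappa<1$ with $z/\kappa\in\mathscr D$. For $|t|\le1$ we have $h(tz,b)=h(tz/\kappa,\kappa b)\ne0$, so $|\alpha|,|\beta|<1$. Now $z\cdot z=\alpha\beta$, and
$$P_z(b)=\frac{1-\alpha\beta}{(1-\alpha)(1-\beta)}=\frac12\left(\frac{1+\alpha}{1-\alpha}+\frac{1+\beta}{1-\beta}\right)$$
has positive real part. The bound follows by compactness. ∎

## 4. The kernel identity

Define the spherical function $\varphi_s(x)=\int_BP_x^s\,db$.

**Proposition 3.** *For $\nu\ge\frac{n-2}2$ and $x\in X$,*
$$(1-|x|^2)^\nu=\int_\Lambda\varphi_s(x)\,d\mu(s).\tag{10}$$

*Proof.* Fix $x=\tanh(r/2)\,\omega$ and put
$$C=\cosh^2\tfrac r2=\frac1{1-|x|^2},\qquad M(\zeta)=\Gamma(\rho+\zeta)\Gamma(\rho-\zeta)\,\varphi_{\rho+\zeta}(x).\tag{11}$$
The function $\varphi_{\rho+\zeta}(x)$ is entire in $\zeta$ and bounded on vertical strips. So $M$ is holomorphic on $|\operatorname{Re}\zeta|<\rho$, and by Stirling's formula it decays exponentially in the strip $|\operatorname{Re}\zeta|\le\frac34$.

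*Step 1: $M$ is the Fourier transform of an elementary function.* Apply (3) with $A=1/P_x(b)$, $p=\rho-\zeta$ and $q=\rho+\zeta$. Integrating over $b$ by (6) and (7) gives
$$M(\zeta)=\Gamma(2\rho)\int_0^\infty\frac{u^{\rho-\zeta-1}\,du}{(u^2+2u\cosh r+1)^\rho}.$$
With $u=e^{-t}$ this becomes
$$M(\zeta)=\int_{\mathbb R}\psi(t)e^{\zeta t}\,dt,\qquad \psi(t)=4^{-\rho}\,\Gamma(2\rho)\big(\sinh^2\tfrac t2+C\big)^{-\rho}.\tag{12}$$
In particular $M$ is even, so $\varphi_s=\varphi_{2\rho-s}$. Fourier inversion for $e^{3t/4}\psi(t)$, followed by differentiation, gives
$$-\psi'(t)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=3/4}\zeta M(\zeta)e^{-\zeta t}\,d\zeta.\tag{13}$$

*Step 2: integrate against a power of $\sinh$.* Suppose for the moment that $-\frac34<a<\frac12$. Multiply (13) by $(2\sinh\frac t2)^{-2a}$ and integrate over $t>0$. The double integral on the right converges absolutely.

On the left, the substitution $u=\sinh^2\frac t2$ and (3) give
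$$\frac{\rho\,\Gamma(2\rho)}{4^{\rho+a}}\int_0^\infty\frac{u^{-a}\,du}{(u+C)^{\rho+1}}=\frac{\Gamma(2\rho)\Gamma(1-a)\Gamma(\rho+a)}{4^{\rho+a}\,\Gamma(\rho)}\,C^{-\rho-a}.$$
On the right, the substitution $u=e^t-1$ and (3) give
$$\int_0^\infty\big(2\sinh\tfrac t2\big)^{-2a}e^{-\zeta t}\,dt=\int_0^\infty\frac{u^{-2a}\,du}{(1+u)^{1-a+\zeta}}=\frac{\Gamma(1-2a)\Gamma(a+\zeta)}{\Gamma(1-a+\zeta)}.$$
Applying the duplication formula to $\Gamma(2\rho)$ and $\Gamma(1-2a)$, we obtain
$$\frac{\Gamma(\frac n2)\Gamma(\rho+a)}{2\,\Gamma(\frac12-a)}\,C^{-\rho-a}=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=3/4}Q(\zeta)M(\zeta)\,d\zeta,\qquad Q(\zeta)=\frac{\zeta\,\Gamma(a+\zeta)}{\Gamma(1-a+\zeta)}.\tag{14}$$
At infinity in vertical strips, $Q$ grows at most polynomially, locally uniformly in $a$. Hence both sides of (14) are holomorphic for $\operatorname{Re}a>-\frac34$, and (14) holds on that whole half-plane.

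*Step 3: move the contour to the imaginary axis.* Let $a\ge-\frac12$ be real. If $a\ge0$, the integrand has no pole in $0\le\operatorname{Re}\zeta\le\frac34$. If $a<0$, it has only the pole $\zeta=-a$, with residue
$$\frac{-a\,M(-a)}{\Gamma(1-2a)}=\frac{\Gamma(\rho-a)\Gamma(\nu)}{2\,\Gamma(-2a)}\,\varphi_{s_0}(x).$$
Since $M$ is even, the imaginary axis contributes
$$\frac1{2\pi}\int_0^\infty\big(Q(i\lambda)+Q(-i\lambda)\big)\,|\Gamma(\rho+i\lambda)|^2\,\varphi_{\rho-i\lambda}(x)\,d\lambda.$$
The reflection formula gives $Q(\zeta)=\pi^{-1}\zeta\,\Gamma(a+\zeta)\Gamma(a-\zeta)\sin\pi(a-\zeta)$. Therefore
$$Q(i\lambda)+Q(-i\lambda)=\frac{2\cos\pi a}{\pi}\,\lambda\sinh(\pi\lambda)\,|\Gamma(a+i\lambda)|^2=\frac{2\lambda\sinh(\pi\lambda)\,|\Gamma(a+i\lambda)|^2}{\Gamma(\frac12+a)\Gamma(\frac12-a)}.$$
Now divide by the coefficient of $C^{-\rho-a}=(1-|x|^2)^\nu$ in (14). The result is (10), with exactly the $W$ and $m$ of (1). The coefficient vanishes only for $a=\frac12,\frac32,\dots$, and at these values (10) follows by continuity in $a$. ∎

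## 5. Proof of the Theorem

For $x\in X$ let $\mathbf P_x\in\mathscr L$ be the section $s\mapsto P_x^s$. Each $x$-derivative of $P_x^s(b)$ is bounded on $\Lambda\times B$ by a polynomial in $|s|$, locally uniformly in $x$. By (2), the map $x\mapsto\mathbf P_x$ is therefore smooth into $\mathscr L$, and its derivatives can be computed pointwise.

### Part (a)

*Isometry.* By (9), Proposition 3 says that $\langle k_x,k_0\rangle=\langle\mathbf P_x,\mathbf P_0\rangle$. By (5) and transitivity,
$$\langle k_x,k_y\rangle=\langle\mathbf P_x,\mathbf P_y\rangle\qquad(x,y\in X).$$
The $k_x$ span a dense subspace of $\mathscr H_\nu$, because a holomorphic function vanishing on $X$ is zero. Hence $Uk_x=\mathbf P_x$ defines a linear isometry $U:\mathscr H_\nu\to\mathscr L$. It intertwines the actions by (5), and
$$UK_x(s,b)=E_s(x,b)\qquad(x\in X).\tag{15}$$

*Surjectivity.* Let $F\in\mathscr L$ be orthogonal to every $\mathbf P_x$. Put $G_x(s)=\langle P_x^s,F(s)\rangle_s$, so that $G_x\in L^2(\mu)$ and $\int G_x\,d\mu=0$. Applying $(\Delta_x+\rho^2)^k$ and using (8), we get
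$$\int_\Lambda(s-\rho)^{2k}\,G_x(s)\,d\mu(s)=0\qquad(k\ge0).$$
By (2), the function $t\mapsto\int_\Lambda\cosh\big((s-\rho)t\big)\,G_x(s)\,d\mu(s)$ is holomorphic for $|\operatorname{Im}t|<\pi/2$. All its derivatives at $0$ vanish, so it is zero. For real $t$ this reads
$$\int_0^\infty\cos(\lambda t)\,G_x(\rho-i\lambda)\,W(\lambda)\,d\lambda+m\cosh(at)\,G_x(s_0)=0,$$
where the last term is present only if $a<0$. The integral is bounded in $t$, so the last term vanishes. Uniqueness for the cosine transform now gives $G_x=0$ $\mu$-almost everywhere.

Let $x$ run through a countable dense set. By continuity in $x$, for almost every $s$ the vector $F(s)$ is orthogonal to all $P_x^s$. Lemma 1 gives $F=0$.

*Irreducibility and inequivalence.* Averaging over $L$ maps the dense subspace $C(B)$ of $V_s$ onto the constants. So the $L$-fixed vectors of $V_s$ are the multiples of $1$, and $1$ is cyclic by (5) and Lemma 1. A bounded operator commuting with $\tau_s(H)$ maps $1$ to a multiple of $1$ and is therefore scalar. Thus $\tau_s$ is irreducible.

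Its equivalence class determines $\varphi_s(g0)=\langle\tau_s(g)1,1\rangle_s$. By (8) it determines $(s-\rho)^2$, and hence $s\in\Lambda$.

### Part (b)

The map $w\mapsto K_{\bar w}$ is weakly holomorphic, hence holomorphic, with values in $\mathscr H_\nu$. Put $q_\alpha=\partial_x^\alpha K_x|_{x=0}$. Expanding $h(z,x)^{-\nu}$ shows that $q_\alpha$ is a homogeneous polynomial of degree $|\alpha|$. Differentiating the reproducing formula gives $\langle f,q_\alpha\rangle=\partial^\alpha f(0)$.

No nonzero homogeneous polynomial is orthogonal to all the $q_\alpha$ of its degree. So the $q_\alpha$ span the polynomials. By the definition of the transform and by (15),
$$\hat q_\alpha(s,b)=\overline{\partial_x^\alpha E_{\bar s}(x,b)}\,\Big|_{x=0}=\partial_x^\alpha E_s(x,b)\Big|_{x=0}=Uq_\alpha(s,b).$$

### Parts (c) and (d)

Let $F\in\mathscr L$, and if $a<0$ assume first that $F(s_0)\in C(B)$. For $z\in X$ we have $(U^{-1}F)(z)=\langle F,UK_z\rangle$. So (15) and (9) give
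$$(U^{-1}F)(z)=\int_\Lambda\int_BF(s,b)\,E_{2\rho-s}(z,b)\,db\,d\mu(s).\tag{16}$$
By Lemma 2, (2) and Cauchy–Schwarz, the integral converges absolutely and locally uniformly for $z\in\mathscr D$. Both sides are holomorphic, so (16) holds on all of $\mathscr D$.

Take $F$ supported at $s_0$, with value $F_0\in C(B)$. Since $E_{2\rho-s_0}=E_\nu=h^{-\nu}$, formula (16) says that $U^{-1}F=m\,TF_0$. Also
$$\|F\|_{\mathscr L}^2=m\|F_0\|_{s_0}^2=m^2\|F_0\|_{\mathscr C}^2.$$
Hence $T$ extends to a unitary intertwiner from $\mathscr C$ onto $U^{-1}V_{s_0}$. If $\nu=\frac{n-2}2$, then $W=0$, so this range is $\mathscr H_\nu$. This proves (c).

By continuity, (16) now holds for every $F\in\mathscr L$. Taking $F=Uf$ gives (d).

### Part (e)

The function $\int_BE_s(z,b)\,db$ is holomorphic and $L$-invariant, so it has an expansion $\sum p_k(s)e_k(z)$. Expanding
$$E_s(z,b)=(1-z\cdot z)^{s-\nu}(1-2z\cdot b+z\cdot z)^{-s}$$
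at $z=0$ shows that $p_k$ is a real polynomial in $s$ of degree at most $2k$. Since $\varphi_s=\varphi_{2\rho-s}$, it is a polynomial in $(s-\rho)^2$ of degree at most $k$.

By $L$-invariance, $\hat e_k(s,\cdot)$ is constant. It therefore equals its mean over $B$, which is $\overline{p_k(\bar s)}=p_k(s)$. The $e_k$ form an orthonormal basis of $\mathscr H_\nu^L$, and $U$ maps this space onto $\mathscr L^L=L^2(\mu)$. So the $p_k$ form an orthonormal basis of $L^2(\mu)$. Their linear independence forces the degree of $p_k$ in $(s-\rho)^2$ to be exactly $k$. ∎

## 6. Comparison with the conventions of [S]

The function $R^{-1}e_{\lambda,b}$ of [S] is $E_{\rho+i\lambda}(\cdot,b)$. So the transform $\tilde f(\lambda,b)$ of [S] equals $\hat f(s,b)$ with $s=\overline{\rho+i\lambda}$, and the discrete point $\lambda=ia$ corresponds to $s_0$. The conjugate appears in $\tau_s$ because the pairing is antilinear in $E$. The duplication and reflection formulas give
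$$\left|\frac{\Gamma(\frac12+i\lambda)}{\Gamma(2i\lambda)}\right|^2=4\lambda\sinh\pi\lambda.$$
Hence $\mu$ is the measure of [S, Theorem 12], normalised to total mass one.

Two points at the atom need care.

1. The fibre norm must satisfy $\|1\|_{s_0}=1$, as is implicit in [S, Proposition 18]. This explains the factor $m$ in the inner product of $V_{s_0}$.

2. The inversion formula printed in [S, Theorem 20] has the kernel $E_{s_0}$ at the atom, where (d) has $E_{2\rho-s_0}$. The two formulas agree on the continuous spectrum and for $L$-invariant $f$. In general the change is necessary. For $f=z_1$, the function $\hat f(s_0,b)$ is a nonzero multiple of $b_1$. The linear term of $E_s$ is $2s\,z\cdot b$, so the two kernels give different results.
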